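\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\OO}{{\cal{O}}}
\newcommand{\EE}{{\cal{E}}}
\newcommand{\GG}{{\cal{G}}}
\newcommand{\NN}{{\cal{N}}}
\newcommand{\SG}{{\mathfrak{S}}_3}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newenvironment{pf}{\par\smallskip\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}

\makeatletter
\renewcommand{\@seccntformat}[1]{\S\,{\csname the#1\endcsname}\hspace{0.5em}}
\makeatother

\title{FAILURE OF THE INFINITESIMAL TORELLI THEOREM\\
FOR SIMPLY CONNECTED NODAL SURFACES WITH VERY AMPLE CANONICAL DIVISOR}
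\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}
\numberwithin{equation}{section}

\begin{abstract}
For every $n\geq 7$ we construct minimal surfaces of general type $X$ with
$p_g=n(n-1)/2$ and $K^2_X=(n-1)(4n-9)$ such that:
\begin{enumerate}
\item[(a)] the canonical model $Y$ of $X$ has only nodes, and $K_Y$ is very ample;
\item[(b)] $X$ is simply connected;
\item[(c)] $X$ moves in a one-parameter family with nowhere vanishing
Kodaira--Spencer class and constant periods.
\end{enumerate}
They form a dense open subset of an irreducible component of the moduli space.
For $n\geq 9$ the very general $Y$ contains no smooth rational curve.

Thus very ampleness on the canonical model, simple connectivity and the absence
of rational normal curves do not imply the Infinitesimal Torelli theorem, even
at the general point of moduli. The surfaces are quadruple planes built from the
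third symmetric product of a bielliptic curve. The simply connected case without
nodes is not settled here.
\end{abstract}

\section{Introduction}

Torelli's theorem recovers a curve from its polarized Hodge structure. By Max
Noether's theorem, its infinitesimal form holds for every curve with very ample
canonical divisor. Griffiths asked how much of this survives in higher dimension,
and showed that for a smooth complex projective surface $X$ the differential of
the period map of weight two is the cup-product
\begin{equation}\label{cp}
p_X: H^1(\Theta_X)\longrightarrow H^0(\OO_X(K_X))^{\ast}\otimes H^1(\Omega_X),
\end{equation}
see \cite{G}. The Infinitesimal Torelli theorem is said to hold for $X$ if $p_X$
is injective.

Injectivity is known for sufficiently ample hypersurfaces in a given variety
\cite{Gr} and for many zero loci of sections of vector bundles \cite{F}.
The counterexamples in the literature known to us fall into two groups. In the
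first, the canonical map is not birational. This group contains simply connected
surfaces, such as those with $K^2=p_g=1$, see \cite{C1}, and certain elliptic
surfaces, see \cite{Ch}, \cite{K}. In the second, the canonical map behaves well
but the fundamental group is infinite. Bauer and Catanese \cite{BC} found
components of the moduli space, made of free quotients of products of curves, on
which the general canonical map is a birational morphism and the period map has
fibres of positive dimension. Garra and Zucconi \cite{GZ} found components made
of irregular surfaces whose general member has $K_X$ very ample and $p_X$ not
injective.

In the positive direction, the main theorem of Reider's paper \cite{R} asserts
that $p_X$ is injective under four hypotheses:
\begin{enumerate}
\item[(i)] $K_X$ is very ample;
\item[(ii)] $q(X)=0$;
\item[(iii)] there is no rational normal curve on $X$;
\item[(iv)] $\Sym^2H^0(\OO_X(K_X))\to H^0(\OO_X(2K_X))$ is onto.
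\end{enumerate}
The last one stands in for Noether's theorem, and it is the one that one would
most like to remove. In view of the examples above, it is natural to try to trade
it for simple connectivity.

We show that this is impossible when the hypotheses are read on the canonical
model $Y$ of $X$, the surface obtained by contracting the $(-2)$-curves. Consider
the following conditions:
\begin{equation}\label{cond}
\begin{array}{rl}
\mbox{(i)}'& \mbox{$Y$ has only nodes and $K_Y$ is very ample;}\\
\mbox{(ii)}'& \mbox{$X$ is simply connected;}\\
\mbox{(iii)}'& \mbox{$Y$ contains no smooth rational curve.}
\end{array}
\end{equation}

\begin{thm}\label{th}
For every $n\geq 7$, the moduli space of surfaces of general type with
$$
p_g=\frac{n(n-1)}{2},\qquad q=0,\qquad K^2=(n-1)(4n-9)
$$
has an irreducible component of dimension $2n+1$ whose general member $X$
satisfies {\rm (i)$'$} and {\rm (ii)$'$} and violates the Infinitesimal Torelli
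theorem. The period map is not generically finite on this component.
If $n\geq 9$, the very general member also satisfies {\rm (iii)$'$}.
\end{thm}

To our knowledge these are the first simply connected counterexamples whose
canonical map is birational.

Theorem \ref{th} follows from a more precise statement about an explicit
construction. Let $E$ be a curve of genus one, $L$ a line bundle of degree $n$
on $E$, and $B\in|2L|$ a reduced divisor. They define a double cover
$\pi:C\to E$ branched over $B$, with covering involution $\iota$. Let
$U\subset\Pic^3(E)$ be the set of line bundles $H$ such that
\begin{equation}\label{gen}
\mbox{no divisor of $|H|$ has its support contained in $B$.}
\end{equation}
The complement of $U$ is finite. For $H\in U$ put
\begin{equation}\label{def}
S_H=\{D\in C^{(3)} \mid \pi_{\ast}D\in |H|\},\qquad Y_H=S_H/\iota,
\end{equation}
where $C^{(3)}$ is the third symmetric product, and let $X_H$ be the minimal
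resolution of $Y_H$.

\begin{thm}\label{th-tech}
Let $n\geq 7$ and $H\in U$.
\begin{enumerate}
\item[1)] $Y_H$ is an irreducible surface with $8n$ nodes and no other
singularity, and $X_H$ is simply connected.
\item[2)] $X_H$ has the invariants given in Theorem \ref{th}. As $H$ varies, with
$\pi$ fixed, the surfaces $X_H$ form a smooth projective family over $U$. Its
period map is locally constant and its Kodaira--Spencer class is nowhere zero.
\item[3)] $K_{Y_H}$ is very ample. In particular, $X_H$ is minimal of general
type and $Y_H$ is its canonical model.
\item[4)] If $n\geq 9$ and $\pi$ is very general, then $Y_H$ contains no smooth
rational curve.
\item[5)] The Kuranishi space of $Y_H$ is smooth of dimension $2n+1$, and every
small deformation of $Y_H$ is obtained by deforming $(E,L,B,H)$.
\end{enumerate}
\end{thm}

Indeed, embedding $E$ by $|H|$, the data are parametrized by the variety
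${\cal M}$ of triples $(E,L,B)$ subject to \eqref{gen}, with $E$ a smooth plane
cubic. It is an open subset of a $\PP^{2n-1}$-bundle over the relative $\Pic^n$
of the family of smooth cubics. So it is smooth and irreducible, of dimension
$2n+9$. By 5), its image in the moduli space is a dense open subset of a
component of dimension $2n+1$, and 1)--4) give the rest of Theorem \ref{th}.

\vspace{0.2cm}
\noindent
{\bf Outline of the proof of Theorem \ref{th-tech}.}

\vspace{0.1cm}
\noindent
{\it Step 1.} The surface $S_H$ has the same fundamental group as the Prym variety
$P$ of $\pi$. The fixed points of $\iota$ generate the $2$-torsion of $P$, and so
the quotient is simply connected.

\vspace{0.1cm}
\noindent
{\it Step 2.} Apart from one algebraic class, the $\iota$-invariant part of
$H^2(S_H,\QQ)$ is $\bigwedge^2H^1(P,\QQ)$. This does not depend on $H$, whereas
the surface does.

\vspace{0.1cm}
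\noindent
{\it Step 3.} The map $D\mapsto\pi_{\ast}D$ makes $Y_H$ a quadruple cover of the
plane $|H|$. Its Galois closure dominates an abelian surface, where the
vanishing statements needed for very ampleness are immediate.

\vspace{0.1cm}
\noindent
{\it Step 4.} The branch curve consists of the dual of the cubic and $2n$ of its
tangent lines. The curves lying over it control both the rational curves on $Y_H$
and the deformations of $Y_H$.

\vspace{0.2cm}
Several ingredients have a history. The idea of destroying periods by taking a
quotient is central to \cite{BC}, and Ikeda \cite{I} applied it to symmetric
squares of bielliptic curves of genus three. The threefold $C^3/\iota$ is the
example of Ein and Lazarsfeld \cite{EL}. The surface $S_H$ is a ramified version
of the special subvarieties of Welters \cite{W} and Beauville \cite{B}. The
quadruple cover is a two-dimensional instance of Recillas' trigonal construction,
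for which see \cite{Cas}. Lemma \ref{l:fibre} is the fibrewise form of a theorem
of Casnati and Ekedahl \cite{CE}.

\vspace{0.2cm}
\noindent
{\bf Concluding remarks.}
Condition (i)$'$ is weaker than (i), since $X$ carries $(-2)$-curves. So Theorem
\ref{th} falls short of the statement one would most like to have: we do not know
whether $p_X$ can have a kernel when $X$ is simply connected and $K_X$ is very
ample on $X$ itself. By Theorem \ref{th-tech}, 5), no small deformation of our
surfaces smooths any of the nodes; for earlier instances of this phenomenon see
\cite{C2}. What Theorem \ref{th} does show is that a positive answer in the smooth
case could not extend to surfaces with nodes, even generically.

Our surfaces do not satisfy (iv), see Remark \ref{rem:iv}. The results of
\cite{R} are therefore not contradicted, and we do not use them.

\vspace{0.2cm}
\noindent
{\bf Organization of the paper.}
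Part $k$) of Theorem \ref{th-tech} is proved in \S$k$, for $k=1,\dots,5$.
We work over $\CC$, assume $n\geq 7$, and drop the index $H$ whenever $H$ is fixed.

\section{The surface $Y$ and its fundamental group}

The curve $C$ has genus $n+1$. For $r\in B$, let $\tilde r$ be the point of $C$
over $r$. A holomorphic $1$-form $\omega$ on $C$ induces a $1$-form
$\omega^{\sharp}$ on $C^{(3)}$. The cotangent space of $C^{(3)}$ at $D$ is
$H^0(\OO_D(K_C))$, and the value of $\omega^{\sharp}$ at $D$ is the restriction
of $\omega$ to $D$.

The surface $S$ is the fibre over $H$ of
$$
f:C^{(3)}\longrightarrow \Pic^3(E),\qquad D\longmapsto\OO_E(\pi_{\ast}D).
$$
In a flat coordinate on the target, $df=(\pi^{\ast}\theta)^{\sharp}$ for a nonzero
holomorphic $1$-form $\theta$ on $E$. The divisor of $\pi^{\ast}\theta$ is
$\sum_{r\in B}\tilde r$. Hence the critical points of $f$ are the sums of three
distinct ramification points, and near each of them
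$f=\mathrm{const}+z_1^2+z_2^2+z_3^2$. By \eqref{gen}, $S$ is smooth.

\begin{lem}\label{l:nodes}
The fixed points of $\iota$ on $S$ are the $8n$ divisors
\begin{equation}\label{fixed}
\tilde r+\pi^{\ast}x,\qquad r\in B,\quad r+2x\in|H|.
\end{equation}
Their images are nodes of $Y$.
\end{lem}
\begin{pf}
An invariant effective divisor of degree $3$ is either a sum of three distinct
ramification points, which \eqref{gen} excludes, or has the form
$\tilde r+\pi^{\ast}x$. For each of the $2n$ points $r$ there are four choices
of $x$, and none of them lies in $B$.

Near such a divisor, $C^{(3)}$ has coordinates $(z,t_1,t_2)$. Here $z^2$ is a flat
coordinate of $E$ centred at $r$, and $t_1,t_2$ are the pull-backs to the two
sheets of a flat coordinate centred at $x$. Up to a constant, $f=z^2+t_1+t_2$.
With $w=t_1-t_2$ we get coordinates $(z,w,f)$ in which
\begin{equation}\label{local}
\iota(z,w,f)=(-z,-w,f).
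\end{equation}
So $\iota$ acts on $S$ as $-1$ near the fixed point.
\end{pf}

Let $P\subset\Pic^3(C)$ be the fibre of the norm map over $H$, let $u:S\to P$ be
the Abel--Jacobi map, and put
$$
\Lambda=\ker\big(\pi_{\ast}:H_1(C,\ZZ)\longrightarrow H_1(E,\ZZ)\big).
$$
A ramified double cover does not factor through a nontrivial \'etale cover, so
$\pi_{\ast}$ is onto. Thus $P$ is connected. It is a translate of the Prym
variety, has dimension $n$, and $\pi_1(P)=\Lambda$.

\begin{lem}\label{l:pi1S}
$S$ is connected and $u_{\ast}:\pi_1(S)\to\Lambda$ is an isomorphism.
\end{lem}
\begin{pf}
The Abel--Jacobi map identifies $\pi_1(C^{(3)})$ with $H_1(C,\ZZ)$, and then
$f_{\ast}=\pi_{\ast}$. Let $M\to\CC$ be the pull-back of $f$ to the universal cover
of $\Pic^3(E)$. Then $M$ is connected and $\pi_1(M)=\Lambda$. The map $M\to\CC$ is
proper and has only nondegenerate critical points. Exhaust $\CC$ by discs. By
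Lefschetz theory (see \cite{La}, \S5), $M$ is obtained up to homotopy from the
smooth fibre $S$ by attaching one $3$-cell for each critical point. This changes
neither $\pi_0$ nor $\pi_1$.
\end{pf}

Choose a fixed point $D_0$ of $\iota$ on $S$ and take $u(D_0)$ as the origin of
$P$. Then $\iota$ acts on $P$ as $-1$, and $u$ sends the fixed points to the group
$P[2]$ of $2$-torsion points.

\begin{lem}\label{l:2tors}
The images of the points \eqref{fixed} generate $P[2]$.
\end{lem}
\begin{pf}
Let $G\subset\Pic^0(C)$ be the subgroup generated by their differences. Keeping
$r$ fixed and varying $x$, we see that $G$ contains $\pi^{\ast}(\Pic^0(E)[2])$.
This group has order $4$, because $\pi^{\ast}$ is injective for a ramified double
cover.

The image of $G$ in $\Pic(C)/\pi^{\ast}\Pic(E)$ consists of the classes
$\sum_{r\in I}\tilde r$ with $I\subset B$ of even cardinality. Suppose such a
class is zero, so that $\sum_{r\in I}\tilde r+\pi^{\ast}\delta$ is the divisor of
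a function $g$ for some divisor $\delta$ on $E$. Then $\iota^{\ast}g=\pm g$. An
invariant function has even order at every ramification point, and an
anti-invariant one has odd order at every ramification point. Hence $I=\emptyset$
or $I=B$. So the image has order at least $2^{2n-2}$, and
$|G|\geq 2^{2n}=|P[2]|$.
\end{pf}

\begin{pro}\label{pro:sc}
$Y$ and $X$ are simply connected.
\end{pro}
\begin{pf}
Write $P=\CC^n/\Lambda$. By Lemma \ref{l:pi1S}, the universal cover of $S$ is
$\widetilde S=S\times_P\CC^n$, and $Y$ is the quotient of $\widetilde S$ by
$\Lambda\rtimes\{\pm1\}$. By Armstrong's theorem \cite{A}, the fundamental group
of the quotient of a simply connected manifold by a properly discontinuous group
is that group modulo the subgroup generated by the elements having a fixed point.

Let $D$ be one of the points \eqref{fixed} and let $a\in\frac12\Lambda$ be any lift
of $u(D)$. The element $\gamma_a$ acting on $\CC^n$ by $\zeta\mapsto 2a-\zeta$ fixes
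$(D,a)\in\widetilde S$. The product $\gamma_a\gamma_0$ is the translation by $2a$.
By Lemma \ref{l:2tors}, the vectors $a$ generate $\frac12\Lambda$. So the
$\gamma_a$ generate the whole group and $\pi_1(Y)=1$. Finally, $Y$ is obtained
from $X$ by collapsing disjoint $2$-spheres, so $\pi_1(X)=\pi_1(Y)$.
\end{pf}

This proves Theorem \ref{th-tech}, 1).

\section{The periods and the Kodaira--Spencer class}

Write $Z=|H|\cong\PP^2$. The map $D\mapsto\pi_{\ast}D$ has degree $8$ on $S$ and
induces a finite morphism of degree $4$,
$$
\rho:Y\longrightarrow Z.
$$
Let $h$ be the class of $\rho^{\ast}\OO_Z(1)$. Ordering the points of a divisor
gives the surfaces
$$
A=\{(x_1,x_2,x_3)\in E^3\mid x_1+x_2+x_3\in|H|\},\qquad
\widehat S=A\times_{E^3}C^3 .
$$
Any two of the three projections identify $A$ with $E\times E$. The surface
$\widehat S$ is a fibre of $C^3\to\Pic^3(E)$. The critical points of that map are
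the triples of ramification points, so $\widehat S$ is smooth by \eqref{gen}. The
map $\widehat S\to A$ is a Galois cover with group $(\ZZ/2)^3$, whose diagonal
element is $\iota$, and
\begin{equation}\label{quot}
Z=A/\SG,\qquad Y=\widehat S/(\langle\iota\rangle\times\SG).
\end{equation}

Let $H^-$ be the anti-invariant part of $H^1(C,\QQ)$. It has dimension $2n$, and
its $(1,0)$-part is
$$
V=H^0(\OO_C(K_C))^-\cong H^0(E,L).
$$

\begin{lem}\label{l:H2}
There is an isomorphism of Hodge structures
$H^2(Y,\QQ)\cong\QQ h\oplus\bigwedge^2H^-$. Under it, $\alpha\wedge\beta$
corresponds to the restriction to $\widehat S$ of the class
$\sum_{i\neq j}pr_i^{\ast}\alpha\cup pr_j^{\ast}\beta$ on $C^3$.
\end{lem}
\begin{pf}
Decompose $H^2(\widehat S,\QQ)$ according to the characters of $(\ZZ/2)^3$. Four of
them are trivial on $\iota$: the trivial character and the three permutations of
$(-,-,+)$. The trivial character contributes $H^2(A,\QQ)$. The quotient of
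$\widehat S$ by the third factor $\ZZ/2$ is $C\times C$, because
$A\cong E\times E$. So $(-,-,+)$ contributes the $(-,-)$-part of
$H^2(C\times C,\QQ)$, which is $H^-\otimes H^-$.

Now take $\SG$-invariants. The first summand gives $H^2(Z,\QQ)$. The other three
are permuted transitively, and the transposition $(12)$ acts on the $(-,-,+)$-part
by $\alpha\otimes\beta\mapsto-\beta\otimes\alpha$. The lemma follows.
\end{pf}

The space $H^2(X,\QQ)$ is the direct sum of $H^2(Y,\QQ)$ and the span of the $8n$
exceptional curves. Hence
$$
p_g(X)=\binom n2,\qquad b_2(X)=1+\binom{2n}{2}+8n,
$$
and Noether's formula gives
\begin{equation}\label{K2}
K_X^2=12(1+p_g)-(2+b_2)=4n^2-13n+9=(n-1)(4n-9).
\end{equation}

Now let $H$ vary. By \eqref{local}, near its singular locus the threefold
$f^{-1}(U)/\iota$ is the product of a node and a disc in $U$. Blowing up the
singular locus therefore gives a smooth projective family
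$\mathfrak X\to U$ with fibres $X_H$.

\begin{pro}\label{pro:periods}
The period map of $\mathfrak X\to U$ is locally constant. At every $H\in U$ the
Kodaira--Spencer class $\xi\in H^1(\Theta_{X_H})$ is a nonzero element of
$\ker(p_{X_H})$.
\end{pro}
\begin{pf}
By Lemma \ref{l:H2}, $H^{2,0}(X_H)\cong\bigwedge^2V$ is spanned by restrictions of
cohomology classes of $C^3$ which do not depend on $H$. Such classes are flat for
the Gauss--Manin connection. The subspace $H^{2,0}$ determines the polarized Hodge
structure, so the period map is locally constant and $p_{X_H}(\xi)=0$.

Suppose that $\xi=0$ at some $H$. Then the sequence
$$
0\longrightarrow\Theta_X\longrightarrow\Theta_{\mathfrak X}|_X
\longrightarrow\OO_X\longrightarrow0
$$
splits. Away from the fixed points, $C^{(3)}\to C^{(3)}/\iota$ is \'etale. So a
splitting lifts to an $\iota$-invariant section $\eta$ of $\Theta_{C^{(3)}}|_S$,
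defined outside a finite set, with $df(\eta)=1$. By Hartogs' theorem $\eta$ extends
to $S$.

For $\omega\in V$ the function $\omega^{\sharp}(\eta)$ on $S$ is holomorphic, hence
constant. It is also anti-invariant, hence zero. On the other hand, three distinct
points of $E$ impose independent conditions on $H^0(E,L)$, as $n\geq4$. So the
forms $\omega^{\sharp}$, for $\omega\in V$, span the cotangent space of $C^{(3)}$ at
a general point of $S$. This gives $\eta=0$, which contradicts $df(\eta)=1$.
\end{pf}

This proves Theorem \ref{th-tech}, 2).

\section{The canonical map}

The surface $Y$ is Gorenstein and $Z$ is smooth, so the finite map $\rho$ is flat.
Let $a:A\to Z$ be the quotient map, and let $L_i$ be the pull-back of $L$ to $A$ by
the $i$-th projection. The $\iota$-invariant part of the direct image of
$\OO_{\widehat S}$ on $A$ is
$\OO_A\oplus\bigoplus_{i<j}L_i^{-1}\otimes L_j^{-1}$. By \eqref{quot},
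$$
\rho_{\ast}\OO_Y=\OO_Z\oplus\EE,\qquad
\EE=\Big(a_{\ast}\bigoplus_{i<j}L_i^{-1}\otimes L_j^{-1}\Big)^{\SG}.
$$
Duality for the finite map $\rho$ gives
\begin{equation}\label{G}
\rho_{\ast}\omega_Y={\cal H}om(\rho_{\ast}\OO_Y,\omega_Z)=\omega_Z\oplus\GG,
\qquad \GG=\EE^{\ast}\otimes\omega_Z .
\end{equation}
Since $\omega_A$ is trivial, duality for $a$ shows that $\GG$ is a direct summand
of $a_{\ast}\bigoplus_{i<j}L_i\otimes L_j$.

\begin{lem}\label{l:reg}
$H^1(\GG(-2))=H^2(\GG(-3))=0$. Consequently $\GG(-1)$ is globally generated and
$H^2(\GG(-1))=0$.
\end{lem}
\begin{pf}
Let $F_i$ be the numerical class of a fibre of the $i$-th projection of $A$. We have
$F_i^2=0$ and $F_i\cdot F_j=1$ for $i\neq j$. The divisors containing a given point
of $E$ form a line in $Z$, so $a^{\ast}\OO_Z(1)\equiv F_1+F_2+F_3$. By symmetry it
suffices to prove $H^1(M_2)=H^2(M_3)=0$ for
$$
M_k=L_1\otimes L_2\otimes a^{\ast}\OO_Z(-k)\equiv(n-k)(F_1+F_2)-kF_3 .
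$$
We have $M_2^2=2(n-2)(n-6)>0$ and $M_2\cdot F_3>0$. So $M_2$ is an ample line bundle
on an abelian surface, and $H^1(M_2)=0$. Next, $M_3\cdot F_3=2(n-3)>0$ and $F_3$ is
nef, so $H^2(M_3)=H^0(M_3^{-1})^{\ast}=0$.

These vanishings say that $\GG(-1)$ is $0$-regular in the sense of Castelnuovo and
Mumford. Such a sheaf is globally generated and has no higher cohomology, see
\cite{M}, Lecture 14.
\end{pf}

\begin{lem}\label{l:fibre}
Let $b\in Z$ and let $T$ be a proper closed subscheme of the fibre $\rho^{-1}(b)$.
Then the evaluation map $\GG\otimes\CC(b)\to H^0(\omega_Y|_T)$ is onto.
\end{lem}
\begin{pf}
Let ${\cal A}$ be the four-dimensional algebra of the fibre and $I\neq0$ the ideal
of $T$. By \eqref{G}, the restriction of $\omega_Y$ to the fibre is the dual module
${\cal A}^{\ast}$, and $\GG\otimes\CC(b)$ is the space of functionals vanishing at
$1$. The target of the evaluation map is ${\cal A}^{\ast}/I{\cal A}^{\ast}$. So the
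transpose of this map is the natural map $\mathrm{Ann}(I)\to{\cal A}/\CC\cdot1$.
It is injective because $1\notin\mathrm{Ann}(I)$.
\end{pf}

\begin{pro}\label{pro:va}
$K_Y-h$ is base point free and $K_Y$ is very ample.
\end{pro}
\begin{pf}
By the two lemmas, the sections of $\omega_Y\otimes\rho^{\ast}\OO_Z(-1)$ surject onto
every subscheme of length at most $2$ contained in a fibre of $\rho$. So they define
a morphism $\psi:Y\to\PP^N$ which embeds every such subscheme. Any other subscheme
of length $2$ is embedded by $\rho$. Hence $(\rho,\psi):Y\to Z\times\PP^N$ is a
closed embedding, and $\omega_Y$ is the pull-back of the very ample bundle
$\OO(1,1)$.
\end{pf}

This proves Theorem \ref{th-tech}, 3).

\section{Study of the ramification divisor of $\rho$}

We view $E$ as a plane cubic and $Z$ as the dual plane. Let $\nu:E\to Z$ send $x$ to
the member of $|H|$ containing $2x$. This is the normalization of the dual sextic
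$E^{\vee}$, and $d\nu$ vanishes exactly at the nine flexes, to order one. For
$r\in B$, let $\ell_r\subset Z$ be the line of divisors containing $r$. By
\eqref{gen}, $r$ is not a flex. By biduality, $\ell_r$ is the tangent line to the
branch of $E^{\vee}$ corresponding to $r$.

We use the following reduced curves on $Y$, where $p,p'\in C$ and $x\in E$:
\begin{itemize}
\item $N_r$, the image of the divisors of $S$ of the form $\tilde r+p+p'$;
\item $R$, the image of the divisors of $S$ of the form $\pi^{\ast}x+p'$;
\item $Q$, the image of the divisors of $S$ of the form $2p+p'$.
\end{itemize}
The map $C^{(3)}\to E^{(3)}$ is \'etale at $D$ unless $D$ contains a ramification
point or a fibre of $\pi$. At a general divisor of either kind it is simply
ramified. Therefore $\rho$ is \'etale outside $R\cup\bigcup N_r$, and
\begin{equation}\label{classes}
\rho^{\ast}\ell_r=2N_r,\qquad \rho^{\ast}E^{\vee}=2R+Q,\qquad
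K_Y=-3h+R+\sum_{r\in B}N_r\equiv(n-3)h+R .
\end{equation}
Near a node, take $z,w$ as in \eqref{local} and put $s=z^2$, $t=w^2$, $y=zw$. Then
$(s,t)$ are local coordinates on $Z$, and
\begin{equation}\label{node}
Y=\{y^2=st\},\qquad N_r=\{y=s=0\},\qquad R=\{y=t=0\}.
\end{equation}

\begin{lem}\label{l:curves}
1) $N_r$ is a smooth double cover of $\ell_r$ with $2n$ branch points. It contains
exactly four nodes of $Y$. They lie over four distinct points of $\ell_r$, and over
each of these there is a second point of $N_r$, at which $Y$ is smooth.

2) $R$ is irreducible and passes through all the nodes. Its normalization is $E$,
and the composite $E\to R\to Z$ is $\nu$.

3) $Q$ is irreducible and not rational.
\end{lem}
\begin{pf}
1) The pairs $p+p'$ in question form the fibre of $C^{(2)}\to\Pic^2(E)$ over
$H(-r)$. As in \S1, this fibre is smooth by \eqref{gen}, and so is its quotient
$N_r$. The four lifts of a general member of $|H(-r)|$ form two $\iota$-orbits. A
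member $2x$ still has two orbits of lifts. One is $\{\pi^{\ast}x\}$, which gives a
node, and the other is $\{2p,2\iota p\}$, which does not. The lifts form a single
orbit exactly when the member contains a point of $B$. By \eqref{gen} there are $2n$
such members.

2) The point $x$ determines $\pi(p')$, hence determines $p'$ up to $\iota$. The nodes
lie on $R$ by \eqref{fixed}.

3) The curve $Q$ is birational to the curve of pairs $(p,p')$ modulo $\iota$. The
latter is a double cover of $E$ by $\pi(p)$. By \eqref{gen} it is branched over the
points of $B$, so it is irreducible, and it dominates $E$.
\end{pf}

We use the rational intersection product of Weil divisors on $Y$. We have $h^2=4$
and $R\cdot h=6$. Comparing \eqref{K2} with \eqref{classes}, and using
$Q\equiv6h-2R$, we find
\begin{equation}\label{numbers}
R^2=9-n,\qquad Q^2=4(9-n),\qquad R\cdot Q=2n+18 .
\end{equation}

The next lemma amounts to the known fact that a very general Prym variety has Picard
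number one, cf. \cite{BP}. We include the short argument for our case.

\begin{lem}\label{l:NS}
For $\pi$ very general, the rational $(1,1)$-classes of $H^2(Y,\QQ)$ form a space of
dimension two.
\end{lem}
\begin{pf}
By Lemma \ref{l:H2} we have to show that $\bigwedge^2H^-$ contains only one line of
such classes. The polarization identifies the $(0,1)$-part of $H^-$ with $V^{\ast}$,
so a $(1,1)$-class is an element $\lambda\in V\otimes V^{\ast}=\mathrm{End}(V^{\ast})$.
Since $\pi$ is very general, a rational such class stays of type $(1,1)$ when the
points of $B$ move.

Moving the point $r$ gives the Schiffer variation of $C$ at $\tilde r$. Up to a
scalar it acts as the map $V\to V^{\ast}$, $\omega\mapsto e_r(\omega)e_r$, where
$e_r\in V^{\ast}$ is evaluation at $\tilde r$. The induced derivative of $\lambda$ in
$\bigwedge^2V^{\ast}$ is $e_r\wedge\lambda(e_r)$. Hence every $e_r$ is an eigenvector
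of $\lambda$. The points $[e_r]$ are the points of $B$ on the curve $E$ embedded by
$|L|$ in $\PP^{n-1}$. For general $B\in|2L|$, some $n+1$ of them are in general
linear position. So $\lambda$ is a scalar.
\end{pf}

\begin{pro}\label{pro:rat}
If $n\geq9$ and $\pi$ is very general, $Y$ contains no smooth rational curve.
\end{pro}
\begin{pf}
Let $\Gamma$ be such a curve. By Lemma \ref{l:curves} it differs from $R$ and $Q$, so
$\Gamma\cdot R\geq0$ and $\Gamma\cdot Q\geq0$. By \eqref{numbers} the classes of $R$
and $Q$ are independent, so Lemma \ref{l:NS} gives $\Gamma\equiv\alpha R+\beta Q$. If
$\alpha<0$, then $\beta>0$ because $\Gamma\cdot h>0$, and \eqref{numbers} gives
$\Gamma\cdot Q<0$. So $\alpha\geq0$, and likewise $\beta\geq0$. Therefore
$$
\Gamma^2=\alpha\,\Gamma\cdot R+\beta\,\Gamma\cdot Q\geq0 .
$$

Let $k$ be the number of nodes on $\Gamma$. Since $\Gamma$ is smooth, its strict
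transform meets each of the corresponding exceptional curves with intersection
number one. Adjunction on $X$ gives
$$
\Gamma^2=-2-K_Y\cdot\Gamma+\frac k2 .
$$
The curve $R$ passes through every node, so $R\cdot\Gamma\geq k/2$. By
\eqref{classes} we get $K_Y\cdot\Gamma>k/2$. Thus $\Gamma^2<0$, a contradiction.
\end{pf}

This proves Theorem \ref{th-tech}, 4).

\begin{rem}\label{rem:iv}
{\rm The canonical embedding of $Y$ is not quadratically normal. The curve $N_r$ is
hyperelliptic of genus $g=n-1$, and $K_Y\cdot N_r=2g-1$ by \eqref{classes}. The direct
image of the very ample bundle $\OO_{N_r}(K_Y)$ on $\ell_r$ is $\OO(d)\oplus\OO(d')$
with $d,d'\geq0$ and $d+d'=g-2$. So products of two of its sections span a space of
dimension at most
$$
(2d+1)+(d+d'+1)+(2d'+1)=3g-3,
$$
whereas $h^0(\OO_{N_r}(2K_Y))=3g-1$. Finally, $K_Y-N_r\equiv K_Y-\frac12h$ is ample by
Proposition \ref{pro:va}. By Kawamata--Viehweg vanishing, every section of
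$\OO_{N_r}(2K_Y)$ therefore extends to $Y$.}
\end{rem}

\section{Deforming the surface $Y$}

Put $\NN={\cal E}xt^1(\Omega_{Y/Z},\OO_Y)$ and $\NN_0=\rho^{\ast}\Theta_Z/\Theta_Y$.
The sequence of K\"ahler differentials
$$
0\longrightarrow\rho^{\ast}\Omega_Z\longrightarrow\Omega_Y\longrightarrow
\Omega_{Y/Z}\longrightarrow0
$$
is exact, and its last term is a torsion sheaf. Dualizing it shows that $\NN_0$ is a
subsheaf of $\NN$, equal to $\NN$ outside the nodes. As $Y$ is of general type,
$H^0(\Theta_Y)=0$, and we also get an exact sequence
\begin{equation}\label{defseq}
0\longrightarrow H^0(\rho^{\ast}\Theta_Z)\longrightarrow H^0(\NN)\longrightarrow
\Ext^1(\Omega_Y,\OO_Y)\longrightarrow H^1(\rho^{\ast}\Theta_Z).
\end{equation}

\begin{lem}\label{l:H1}
$H^1(\rho^{\ast}\Theta_Z)=0$.
\end{lem}
\begin{pf}
We have $H^1(\Theta_Z)=0$, and $H^1(\Theta_Z\otimes\EE)$ is dual to
$H^1(\Omega_Z\otimes\GG)$. The latter group vanishes by Lemma \ref{l:reg} and the
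exact sequence $0\to\OO_Z(-3)\to\OO_Z(-2)^{\oplus3}\to\Omega_Z\to0$.
\end{pf}

\begin{lem}\label{l:N}
$h^0(\NN)\leq2n+9$.
\end{lem}
\begin{pf}
The sheaf $\NN$ is supported on $R\cup\bigcup N_r$. At a general point of any of these
curves $\rho$ is simply ramified, and $\NN$ is the pull-back to that curve of the
normal bundle of its image in $Z$. So a section $\sigma\in H^0(\NN)$ determines, for
each $r\in B$, a rational section $\sigma_r$ of $\rho^{\ast}\OO_{\ell_r}(1)$ on $N_r$.
It is regular outside the nodes of $Y$, because there $\sigma$ lifts locally to
$\rho^{\ast}\Theta_Z$.

At a node, the model \eqref{node} gives $\NN\cong\OO_Y/(y)$. The map
$\rho^{\ast}\Theta_Z\to\NN$ is differentiation of the equation $st-y^2$, so it sends
$\partial_s$ to $t$ and $\partial_t$ to $s$. Thus $\NN_0$ is the maximal ideal of
$\OO_Y/(y)$. Along $N_r$, where $t$ is a coordinate, the generator $1$ is the normal
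field $t^{-1}\partial_s$. Consequently $\sigma_r$ has at most a simple pole at the
node, and it is regular there if and only if the germ of $\sigma$ lies in $\NN_0$.

Multiply $\sigma_r$ by a quartic form on $\ell_r$ vanishing at the images of the four
nodes on $N_r$. By Lemma \ref{l:curves}, 1), the product lies in
$$
H^0(N_r,\rho^{\ast}\OO_{\ell_r}(5))=H^0(\OO_{\ell_r}(5))\oplus H^0(\OO_{\ell_r}(5-n))
=H^0(\OO_{\ell_r}(5)).
$$
So $\sigma_r$ is the pull-back of a rational section on $\ell_r$. It has no pole at the
second point over the image of a node, and hence none at the node. We conclude that
$$
\sigma\in H^0(\NN_0)\qquad\mbox{and}\qquad
\sigma_r\in H^0(\OO_{\ell_r}(1))\cong\CC^2\quad\mbox{for all }r\in B.
$$

Now $\sigma$ lifts locally to $\rho^{\ast}\Theta_Z$ everywhere. Restricting to the
normalization of $R$, it defines a regular section $\sigma_R$ of the line bundle
$(\nu^{\ast}\Theta_Z/\Theta_E)/\mathrm{torsion}$ on $E$. This bundle has degree
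$18-9=9$, so $\sigma_R$ lies in a space of dimension $9$.

Since $\Theta_Y$ is reflexive, $\NN_0$ has no nonzero section with finite support.
Thus $\sigma$ is determined by $\sigma_R$ and the $\sigma_r$. These are not
independent. The divisor $2\tilde r+p'=\pi^{\ast}r+p'$ of $S$ gives a point of
$R\cap N_r$ lying over $\nu(r)$. As $\ell_r$ is tangent to the branch of $E^{\vee}$
corresponding to $r$, the values $\sigma_R(r)$ and $\sigma_r(\nu(r))$ are the class of
one and the same vector modulo the direction of $\ell_r$. So if $\sigma_R=0$, each
$\sigma_r$ vanishes at $\nu(r)$ and is confined to a space of dimension one. This
gives $h^0(\NN)\leq9+2n$.
\end{pf}

\begin{pro}\label{pro:def}
The Kuranishi space of $Y$ is smooth of dimension $2n+1$, and every small deformation
of $Y$ comes from a point of ${\cal M}$.
\end{pro}
\begin{pf}
The tangent space to the Kuranishi space is $\Ext^1(\Omega_Y,\OO_Y)$. We have
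$h^0(\rho^{\ast}\Theta_Z)\geq h^0(\Theta_Z)=8$. So \eqref{defseq} and the two lemmas give
$$
\dim\Ext^1(\Omega_Y,\OO_Y)\leq2n+1 .
$$

The group $PGL_3(\CC)$ acts on ${\cal M}$ with finite stabilizers. Choose a small
submanifold ${\cal M}'\subset{\cal M}$ of dimension $2n+1$ through our point,
transversal to the orbits. The construction \eqref{def} gives a flat family over
${\cal M}'$, and hence a holomorphic map $\kappa$ from ${\cal M}'$ to the Kuranishi
space.

We claim that the fibres of $\kappa$ are countable. For any surface $Y$ of our
construction, $\Pic(Y)\subset\Pic(X)$ is countable because $q(X)=0$. By Serre duality,
\eqref{G} and Lemma \ref{l:reg},
$$
h^0(\rho^{\ast}\OO_Z(1))=3+h^2(\GG(-1))=3 .
$$
So the line bundle $\rho^{\ast}\OO_Z(1)$ determines $\rho$ up to $PGL_3(\CC)$. The branch
curve $E^{\vee}\cup\bigcup\ell_r$ of $\rho$ determines $E$ and $B$, and leaves four
choices for $L$. Thus only countably many orbits in ${\cal M}$ give surfaces isomorphic
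to $Y$. Each orbit meets ${\cal M}'$ in a countable set, and the claim follows.

The fibres of $\kappa$ are therefore discrete, and the Kuranishi space has dimension at
least $2n+1$. Together with the bound on its tangent space, this shows that it is smooth
of dimension $2n+1$. A holomorphic map with discrete fibres between manifolds of the
same dimension is open, so the image of $\kappa$ contains a neighbourhood of the origin.
\end{pf}

This proves part 5), and completes the proofs of Theorems \ref{th-tech} and \ref{th}.

\begin{thebibliography}{9999}

\bibitem[A]{A}
Armstrong, M.A., The fundamental group of the orbit space of a discontinuous group,
Proc. Cambridge Philos. Soc. 64 (1968), 299--301.

\bibitem[B-C]{BC}
Bauer, I., Catanese, F., Symmetry and variation of Hodge structures,
Asian J. Math. 8 (2004), 363--390.

\bibitem[B]{B}
Beauville, A., Sous-vari\'et\'es sp\'eciales des vari\'et\'es de Prym,
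Compositio Math. 45 (1982), 357--383.

\bibitem[B-P]{BP}
Biswas, I., Paranjape, K., The Hodge conjecture for general Prym varieties,
J. Algebraic Geom. 11 (2002), 33--39.

\bibitem[Cas]{Cas}
Casnati, G., Covers of algebraic varieties III. The discriminant of a cover of degree 4
and the trigonal construction, Trans. Amer. Math. Soc. 350 (1998), 1359--1378.

\bibitem[C-E]{CE}
Casnati, G., Ekedahl, T., Covers of algebraic varieties I. A general structure theorem,
covers of degree 3, 4 and Enriques surfaces, J. Algebraic Geom. 5 (1996), 439--460.

\bibitem[C1]{C1}
Catanese, F., Surfaces with $K^2=p_g=1$ and their period mapping. In: Algebraic geometry
(Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979, 1--29.

\bibitem[C2]{C2}
Catanese, F., Everywhere non reduced moduli spaces, Invent. Math. 98 (1989), 293--310.

\bibitem[Ch]{Ch}
Chakiris, K., Counterexamples to global Torelli for certain simply connected surfaces,
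Bull. Amer. Math. Soc. 2 (1980), 297--299.

\bibitem[E-L]{EL}
Ein, L., Lazarsfeld, R., Singularities of theta divisors and the birational geometry of
irregular varieties, J. Amer. Math. Soc. 10 (1997), 243--258.

\bibitem[F]{F}
Flenner, H., The infinitesimal Torelli problem for zero sets of sections of vector
bundles, Math. Z. 193 (1986), 307--322.

\bibitem[Ga-Z]{GZ}
Garra, U., Zucconi, F., Very ampleness and the infinitesimal Torelli problem,
Math. Z. 260 (2008), 31--46.

\bibitem[Gr]{Gr}
Green, M., The period map for hypersurface sections of high degree of an arbitrary
variety, Compositio Math. 55 (1985), 135--156.

\bibitem[G]{G}
Griffiths, Ph. (ed.), Topics in transcendental algebraic geometry,
Ann. of Math. Stud. 106, Princeton Univ. Press, 1984.

\bibitem[I]{I}
Ikeda, A., Bielliptic curves of genus three and the Torelli problem for certain elliptic
surfaces, arXiv:1701.06984.

\bibitem[K]{K}
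Kloosterman, R., Supersingular elliptic surfaces and Infinitesimal Torelli,
arXiv:2604.12530.

\bibitem[La]{La}
Lamotke, K., The topology of complex projective varieties after S. Lefschetz,
Topology 20 (1981), 15--51.

\bibitem[M]{M}
Mumford, D., Lectures on curves on an algebraic surface,
Ann. of Math. Stud. 59, Princeton Univ. Press, 1966.

\bibitem[R]{R}
Reider, I., On the Infinitesimal Torelli theorem for regular surfaces with very ample
canonical divisor, arXiv:1803.01357.

\bibitem[W]{W}
Welters, G., Abel--Jacobi isogenies for certain types of Fano threefolds,
Mathematical Centre Tracts 141, Amsterdam, 1981.

\end{thebibliography}
\end{document}
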